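\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator*{\colim}{colim}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\vP{\vec{P}}
\def\vN{\vec{N}}
\def\bO{\mathbf{0}}
\def\bI{\mathbf{1}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bc{\mathbf{c}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\Top{\mathbf{Top}}
\def\hTop{\mathbf{hTop}}
\def\bSet{\square\mathbf{Set}^*_*}

\title{A short proof of the cube chain theorem for spaces of directed paths}
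\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be any pre-cubical set with chosen vertices $\bO$ and $\bI$. We give a short proof of Ziemia\'nski's theorem that the nerve of the cube chain category of $K$ is a model for the space $\vP(K)_\bO^\bI$ of directed paths from $\bO$ to $\bI$. We construct maps in both directions, and homotopies between their compositions and the identities, all functorial in $K$. No finiteness assumption is needed. The tamification theorem follows from the same construction.
\end{abstract}

\maketitle

\section{Introduction}

In directed topology, a concurrent program is described by a space of states and a class of admissible paths, the d-paths \cite{Grandis}. For a Higher Dimensional Automaton \cite{Pratt}, the states form the geometric realization of a pre-cubical set ($\square$--set) $K$. The complete runs form the space $\vP(K)_\bO^\bI$ of d-paths between two vertices $\bO$ and $\bI$, and one would like to read its homotopy type from the combinatorics of $K$.

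Ziemia\'nski achieved this by means of cube chains. He first treated finite $\square$--sets satisfying a properness condition \cite{Z1}. Then he connected $\vP(K)_\bO^\bI$, for every $K$, with the nerve of the cube chain category $\Ch(K)$ by functorial weak homotopy equivalences \cite[Theorem 7.6]{Z2}. An intermediate result is the tamification theorem \cite[Theorem 6.1]{Z2}, which allows one to consider only d-paths that change cubes at vertices. Raussen \cite{R2} found a more elementary approach for finite $\square$--sets. It recovers the tamification theorem, and it gives the combinatorial model when $K$ is proper and non-self-linked. Paliga and Ziemia\'nski \cite{PZ} showed that for finite $K$ the weak equivalence of \cite{Z2} can be improved to a homotopy equivalence.

In this paper we prove directly that, for arbitrary $K$, an explicit map $|\Ch(K)|\to\vP(K)_\bO^\bI$ is a homotopy equivalence, with a functorial inverse and functorial homotopies (Theorem \ref{t:Main}). The tamification theorem is a by-product (Corollary \ref{c:Tame}). The proof uses neither homotopy colimits nor the nerve lemma. Apart from elementary topology, it needs two standard facts: the realization of simplicial sets preserves colimits, and a convex polytope is triangulated by its barycentric subdivision.

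\subsubsection*{Organization of the paper and comparison with \cite{Z2}}

Section 2 fixes notation and reduces the problem to the space $\vN(K)$ of natural (unit speed) d-paths of a given length $n$. This reduction is due to Raussen \cite{R1}. We then consider the maps
\[
  |\Ch(K;n)|\;\cong\;\colim_{W\to K}|\Ch(W)|\xrightarrow{\;\;D\;\;}\colim_{W\to K}\vN(W)\xrightarrow{\;\;F\;\;}\vN(K),
\]
where $W\to K$ runs over the cube chains of length $n$.

In Section 3 we show that $F$ is a homotopy equivalence. We take from \cite{Z2} the map $F$, the deformation that accelerates d-paths, and the aim of lifting such a deformation through $F$. In \cite{Z2}, tracks, actions and progress functions are developed to prove that an accelerated path is tame. A tame path may have inequivalent presentations, so a separate study of minimal and regular presentations is needed to prove that repeated acceleration removes the ambiguity. Our observation is that the path \emph{before} acceleration already singles out a class of presentations of the accelerated path. During a short time its coordinates avoid some level near $0$ and some level near $1$, and the coordinates trapped between these levels span the required cube. This gives a continuous lift on the whole of $\vN(K)$ at once, and it replaces both arguments. The rounding of coordinates that we use is akin to the collars of \cite{R2}.

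In Section 4 we show that $D$ is a homotopy equivalence. In place of the Reedy cofibrancy argument of \cite{Z2}, we retract the convex set $\vN(W)$ onto $|\Ch(W)|$ by integrating paths. That the integrals of monotone paths in a cube fill a permutohedron is known from the theory of fiber polytopes of Billera and Sturmfels \cite{BS}. Permutohedra as models for paths in a cube go back to Milgram \cite{Milgram}, and their relation to cube chains appears in \cite{Z1}, as do the diagonal paths used below. The two results are combined in Section 5.

\section{Preliminaries}

This section collects the definitions, which agree with those of \cite{Z2}, and a few general facts. We write $I=[0,1]$. Spaces of paths carry the compact-open topology.

\subsection{$\square$--sets}
A \emph{$\square$--set} $K$ consists of sets of cubes $K[k]$, $k\geq0$, and face maps $d_i^\varepsilon:K[k]\to K[k-1]$, for $1\leq i\leq k$ and $\varepsilon\in\{0,1\}$, with $d_i^\varepsilon d_j^\eta=d_{j-1}^\eta d_i^\varepsilon$ for $i<j$. It is \emph{bi-pointed} if vertices $\bO,\bI\in K[0]$ are chosen. Bi-pointed $\square$--sets and the maps preserving this structure form a category $\bSet$. The cubes of the standard cube $\square^k$ are the words $w\in\{0,1,*\}^k$. Such a word selects a face $d_w(c)$ of every $c\in K[k]$.

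The \emph{geometric realization} $|K|$ is the quotient of $\coprod_k K[k]\times I^k$ in which $(d_i^\varepsilon c,\bx)$ is identified with $(c,\delta_i^\varepsilon\bx)$, where $\delta_i^\varepsilon$ inserts $\varepsilon$ as the $i$--th coordinate. The class of $(c,\bx)$ is written $[c;\bx]$, and the entries $x^j$ of $\bx$ are called its \emph{coordinates}. The coordinates other than $0$ and $1$ do not depend on the representative. We use without comment that a quotient map remains a quotient map after restriction over an open set, and after multiplication by a compact Hausdorff space.

A family of maps depending on an object of a category is \emph{functorial} if it is a natural transformation; the word ``natural'' is reserved for paths. A \emph{functorial homotopy equivalence} is a functorial map that has a functorial homotopy inverse, with both homotopies functorial.

\subsection{d-paths and length}
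A path $\alpha:[a,b]\to|K|$ is a \emph{d-path} if it has a \emph{presentation}. This consists of times $a=t_0<\dots<t_l=b$, cubes $c_i$, and coordinatewise non-decreasing paths $\beta_i:[t_{i-1},t_i]\to I^{\dim c_i}$ such that $\alpha(t)=[c_i;\beta_i(t)]$ on $[t_{i-1},t_i]$. The space of d-paths $I\to|K|$ from $\bO$ to $\bI$ is $\vP(K)_\bO^\bI$.

The sum of the coordinates is a continuous map $h:|K|\to\R/\Z$. Let $\ell_\alpha:[a,b]\to\R$ be the lift of $h\circ\alpha$ with $\ell_\alpha(a)=0$. It is non-decreasing. It depends continuously on $\alpha$, since uniformly close paths in $\R/\Z$ have uniformly close lifts. The \emph{length} $\len(\alpha)=\ell_\alpha(b)$ is the sum of the increments of all the functions $\beta_i^j$ in any presentation. On $\vP(K)_\bO^\bI$ the length is continuous and integer-valued, so this space is the topological sum of its parts of lengths $n=0,1,2,\dots$

\subsection{Naturalization}
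From now until Section 5, fix $n\geq1$. Let $\vP(K;n)$ be the space of d-paths $[0,n]\to|K|$ from $\bO$ to $\bI$ of length $n$. Such a path is \emph{natural} if $\ell_\alpha=\id$. Natural paths form a subspace $\vN(K)\subseteq\vP(K;n)$.

Let $\alpha\in\vP(K;n)$. Each segment $\beta_i$ of a presentation is constant wherever $\ell_\alpha$ is, so it factors through $\ell_\alpha$. Hence $\alpha=\nat(\alpha)\circ\ell_\alpha$ for a unique $\nat(\alpha)\in\vN(K)$. The next fact is due to Raussen \cite{R1}; see also \cite{Gaucher}. We include a proof for completeness.

\begin{prp}\label{p:Nat}
The inclusion $\vN(K)\subseteq\vP(K;n)$ is a functorial homotopy equivalence with inverse $\nat$.
\end{prp}
\begin{proof}
Let $C\subseteq[0,n]$ be compact and $U\subseteq|K|$ open. Then $\nat(\alpha)(C)\not\subseteq U$ if and only if there is $t$ with $\ell_\alpha(t)\in C$ and $\alpha(t)\notin U$. Such pairs $(\alpha,t)$ form a closed subset of $\vP(K;n)\times[0,n]$, whose projection to $\vP(K;n)$ is closed because $[0,n]$ is compact. Thus $\nat$ is continuous. The formula $\nat(\alpha)\circ((1-s)\ell_\alpha+s\id)$, $s\in I$, is a functorial deformation retraction onto $\vN(K)$.
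\end{proof}

\subsection{Cube chains}
A \emph{wedge cube} $W=\square^{n_1}\vee\dots\vee\square^{n_l}$, where $n_i>0$, is obtained by gluing the last vertex of each cube to the first vertex of the next one. It is bi-pointed by its two ends, and its \emph{length} is $n_1+\dots+n_l$. The empty wedge is $\square^0$. A \emph{cube chain} in $K$ is a bi-pointed map $\bc:W\to K$ from a wedge cube. Cube chains are the objects of the category $\Ch(K)$, in which a morphism $\bc'\to\bc$ is a bi-pointed map $\varphi$ with $\bc'=\bc\circ\varphi$. Morphisms preserve length, so $\Ch(K)$ is the disjoint union of the categories $\Ch(K;k)$ of chains of length $k$.

Let $\cW\subseteq\bSet$ be the full subcategory of wedge cubes of length $n$. For a functor $X:\cW\to\Top$ put
\[
  LX(K)=\colim_{(\bc:W\to K)\in\Ch(K;n)}X(W).
\]
Its points are classes $\langle\bc,x\rangle$, $x\in X(W)$, subject to $\langle\bc\circ\varphi,x\rangle=\langle\bc,X(\varphi)(x)\rangle$. A map $f:K\to K'$ acts by $\langle\bc,x\rangle\mapsto\langle f\circ\bc,x\rangle$. A functorial homotopy $H_s:X\to Y$ on $\cW$ induces the functorial homotopy
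\begin{equation}\label{e:Induced}
  LX(K)\ni\langle\bc,x\rangle\mapsto\langle\bc,H_s(x)\rangle\in LY(K),
\end{equation}
which is jointly continuous because multiplication by $I$ preserves quotients. In particular, $L$ preserves functorial homotopy equivalences.

\subsection{Tame paths}\label{ss:Tame}
A \emph{step} is a pair $(e,\gamma)$, where $e$ is a cube and $\gamma$ is a non-decreasing path in $I^{\dim e}$ with both ends in $\{0,1\}^{\dim e}$. A d-path is \emph{tame} if it has a presentation by steps.

Each coordinate of a step is constantly $0$, is constantly $1$, or runs from $0$ to $1$. We \emph{reduce} the step by deleting its constant coordinates and replacing $e$ with the corresponding face. Given a presentation of $\alpha\in\vP(K;n)$ by steps, reduce all of them. The resulting cubes of positive dimension form a cube chain $\bc:W\to K$. The resulting paths concatenate to a d-path $\beta$ in $|W|$ with $\alpha=|\bc|\circ\beta$; steps of dimension $0$ become pauses of $\beta$. Since $|\bc|$ preserves length, $W\in\cW$ and $\beta\in\vP(W;n)$. We call $(\bc,\beta)$ the \emph{reduction} of the presentation. Conversely, every path of the form $|\bc|\circ\beta$ is tame, as one sees by cutting $\beta$ at the wedge points.

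\section{Tamification}

Fix a bi-pointed $\square$--set $K$. In this section we construct a homotopy inverse of the map
\[
  F_K:L\vN(K)\ni\langle\bc,\beta\rangle\mapsto|\bc|\circ\beta\in\vN(K).
\]

\subsection{Acceleration}
Up to the choice of constants, the following deformation is that of \cite[Section 6]{Z2}. For $t\in[0,n]$ and $x,s\in I$ let
\[
  r(t,x)=8n(t+4nx-2n),\qquad R(t,x)=\min(1,\max(0,r(t,x))),
\]
and $R_s(t,x)=(1-s)x+sR(t,x)$. For every $t$,
\begin{equation}\label{e:Ends}
  r(t,x)<0\ \text{ if }x<\tfrac14,\qquad r(t,x)>1\ \text{ if }x>\tfrac34.
\end{equation}
We apply these functions to tuples $\bx$ coordinatewise. Since $R_s(t,0)=0$ and $R_s(t,1)=1$, the formula $R_s(t,[c;\bx])=[c;R_s(t,\bx)]$ defines a continuous map $I\times[0,n]\times|K|\to|K|$ that fixes the vertices. Since $R_s(t,x)$ is non-decreasing in $t$ and $x$, the path
\[
  \bar R_s\alpha:t\mapsto R_s(t,\alpha(t))
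\]
is a d-path from $\bO$ to $\bI$ for each $\alpha\in\vN(K)$. It depends continuously on $(s,\alpha)$ and equals $\alpha$ for $s=0$, so its length is $n$. We obtain a functorial homotopy
\[
  \Theta_s=\nat\circ\bar R_s:\vN(K)\to\vN(K),\qquad\Theta_0=\id.
\]
Write $\bar R=\bar R_1$.

\subsection{Frames}
We call $t$ a \emph{rest time} of $\alpha\in\vN(K)$ if no coordinate $x$ of $\alpha(t)$ satisfies $0\leq r(t,x)\leq1$. By (\ref{e:Ends}), coordinates equal to $0$ or $1$ play no role here; in particular, $0$ and $n$ are rest times. A \emph{window} is an interval $(u,v)$ with $0<u<\frac14$ and $\frac34<v<1$. Let $O_{u,v}\subseteq|K|$ be the open set of points that have no coordinate equal to $u$ or $v$.

\begin{df}
A \emph{frame} consists of times $0=t_0<\dots<t_l=n$ and windows $(u_i,v_i)$, $1\leq i\leq l$. It \emph{fits} $\alpha\in\vN(K)$ if all $t_i$ are rest times of $\alpha$ and $\alpha([t_{i-1},t_i])\subseteq O_{u_i,v_i}$ for all $i$.
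\end{df}

\begin{prp}\label{p:Cover}
The sets $U_\xi=\{\alpha\mid\text{$\xi$ fits $\alpha$}\}$, where $\xi$ runs over all frames, form an open cover of $\vN(K)$.
\end{prp}
\begin{proof}
The set $U_\xi$ is open, since it is defined by finitely many conditions, each requiring $\alpha$ to send a given compact set into a given open set. Let $\alpha\in\vN(K)$ have a presentation $(c_i,\beta_i)$. We look for a frame that fits $\alpha$.

Each function $g(t)=r(t,\beta_i^j(t))$ satisfies $g(t')-g(t)\geq8n(t'-t)$ for $t\leq t'$. Hence $J_{ij}=g^{-1}([0,1])$ is an interval, possibly empty, over which $R(t,\beta_i^j(t))$ grows by at least $8n|J_{ij}|$. Summing, we get
\[
  8n\sum_{i,j}|J_{ij}|\leq\len(\bar R\alpha)=n.
\]
Thus all times outside a set of measure at most $\frac18$ are rest times. In particular, each interval $(t+\frac1{16},t+\frac14)\subseteq[0,n]$ contains one. So we can cut $[0,n]$ at rest times into finitely many closed intervals $J$ with $|J|<\frac14$.

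For such $J$, the values taken on $J$ by the functions $\beta_i^j$ fill finitely many intervals of total length $\len(\alpha|_J)=|J|<\frac14$. They therefore miss some $u\in(0,\frac14)$ and some $v\in(\frac34,1)$, and then $\alpha(J)\subseteq O_{u,v}$.
\end{proof}

\subsection{The presentation given by a frame}
For $[c;\bx]\in O_{u,v}$, let $w$ be the word whose $j$--th letter is $0$, $*$ or $1$ according as $x^j<u$, $u<x^j<v$ or $x^j>v$. Let $\by$ be the subsequence of $\bx$ formed by the entries that lie in $(u,v)$. Define
\[
  \rho_{u,v}:O_{u,v}\ni[c;\bx]\mapsto(d_w(c),\by)\in\coprod_{k\geq0}K[k]\times I^k.
\]
Note that the target is the disjoint union of the cubes, not $|K|$. Passing from $(d_i^\varepsilon c,\bx)$ to $(c,\delta_i^\varepsilon\bx)$ inserts the letter $\varepsilon$ into $w$ at the $i$--th place, and changes neither the resulting face nor $\by$. So $\rho_{u,v}$ is well defined. It is continuous because, on the preimage of $O_{u,v}$ in each cube, $w$ is locally constant.

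Suppose that a frame $\xi$ fits $\alpha$. By connectedness of $[t_{i-1},t_i]$, on this interval
\[
  \rho_{u_i,v_i}(\alpha(t))=(e_i,\by_i(t))
\]
for a single cube $e_i$ and a path $\by_i$. Along any segment of a presentation of $\alpha|_{[t_{i-1},t_i]}$ the word $w$ is constant, so $\by_i$ is non-decreasing. Put $\gamma_i(t)=R(t,\by_i(t))$. By (\ref{e:Ends}), $R$ sends the coordinates below the window to $0$ and those above it to $1$. Therefore
\[
  \bar R\alpha(t)=[e_i;\gamma_i(t)]\qquad\text{for }t\in[t_{i-1},t_i].
\]
As $t_{i-1}$ and $t_i$ are rest times, $(e_i,\gamma_i)$ is a step. We have thus presented $\bar R\alpha$ by steps. Let $(\bc,\beta)$ be the reduction of this presentation, and put
\[
  S_\xi(\alpha)=\langle\bc,\nat(\beta)\rangle\in L\vN(K).
\]

\begin{prp}\label{p:Lift}
The maps $S_\xi$ glue to a continuous map $S_K:\vN(K)\to L\vN(K)$. It is functorial in $K$, and $F_K\circ S_K=\Theta_1$.
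\end{prp}
\begin{proof}
We first check that two changes of a frame fitting $\alpha$ do not affect $S_\xi(\alpha)$.

(a) \emph{Enlarging a window, so that the frame still fits.} Let $(u_i,v_i)$ be replaced by $(u,v)\supseteq(u_i,v_i)$. The path $\by_i$ acquires new coordinates. Since they avoid $u_i$ and $v_i$, each of them stays in $(u,u_i)$ or stays in $(v_i,v)$. By (\ref{e:Ends}), the corresponding coordinates of $\gamma_i$ are constantly $0$ or constantly $1$, respectively. Deleting them gives back the old step, so the reduction is unchanged.

(b) \emph{Inserting a rest time $\tau\in(t_{i-1},t_i)$, with the window $(u_i,v_i)$ on both sides.} This cuts the step $(e_i,\gamma_i)$ in two. Its reduced form is a path from $(0,\dots,0)$ to $(1,\dots,1)$ in some cube $I^k$, and at time $\tau$ it is at a vertex $p$. The reduced forms of the two halves are the two halves of this path, regarded as paths in the face from $(0,\dots,0)$ to $p$ and in the face from $p$ to $(1,\dots,1)$. The inclusion of the wedge of these faces into $\square^k$, together with the identities of the other cubes, is a map $\varphi$ of wedge cubes. The new reduction $(\bc',\beta')$ satisfies $\bc'=\bc\circ\varphi$ and $\beta=|\varphi|\circ\beta'$. Since $\nat$ is functorial, $\langle\bc',\nat(\beta')\rangle=\langle\bc,\nat(\beta)\rangle$.

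Now take two frames that fit $\alpha$. By (b), we may assume that they have the same times. On each subinterval the union of their two windows is a window whose ends $\alpha$ avoids. By (a), both frames give the same point. Hence $S_K$ is well defined.

On $U_\xi$, the path $\rho_{u_i,v_i}\circ\alpha|_{[t_{i-1},t_i]}$ depends continuously on $\alpha$. So $e_i$ is locally constant and $\gamma_i$ varies continuously. The ends of $\gamma_i$ lie in a discrete set, so they are locally constant as well, and they determine which coordinates are deleted in the reduction. Thus $\bc$ is locally constant and $\beta$ varies continuously. It follows that $S_\xi$ is continuous, and so is $S_K$ by Proposition \ref{p:Cover}.

A map $f:K\to K'$ does not change coordinates. A frame that fits $\alpha$ therefore fits $|f|\circ\alpha$, and it produces the steps $(f(e_i),\gamma_i)$. This proves functoriality. Finally,
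\[
  F_K(S_K(\alpha))=|\bc|\circ\nat(\beta)=\nat(|\bc|\circ\beta)=\nat(\bar R\alpha)=\Theta_1(\alpha).\qedhere
\]
\end{proof}

\begin{thm}\label{t:F}
The map $F_K:L\vN(K)\to\vN(K)$ is a functorial homotopy equivalence with inverse $S_K$.
\end{thm}
\begin{proof}
The homotopy $\Theta_s$ joins the identity to $F_K\circ S_K$. For $W\in\cW$ the map $F_W$ is bijective, since $\id_W$ is a terminal object of $\Ch(W;n)$. Hence $S_W(\beta)=\langle\id_W,\Theta_1(\beta)\rangle$. Functoriality of $S$ with respect to a cube chain $\bc:W\to K$ now gives
\[
  S_K(F_K\langle\bc,\beta\rangle)=S_K(|\bc|\circ\beta)=\langle\bc,\Theta_1(\beta)\rangle.
\]
So the homotopy (\ref{e:Induced}) induced by $\Theta_s$ joins the identity to $S_K\circ F_K$.
\end{proof}

\section{Natural paths in wedge cubes}

In this section we compare the functors $W\mapsto|\Ch(W)|$ and $W\mapsto\vN(W)$ on $\cW$. Everything takes place inside one cube $\square^n$.

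\subsection{Flags}
For $A\subseteq\{1,\dots,n\}$, let $\bI_A$ be the vertex of $I^n$ that has ones exactly at the places in $A$. A \emph{flag} is a family
\[
  \cA=\{\emptyset=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_l=\{1,\dots,n\}\}.
\]
Let $\square_\cA\subseteq\square^n$ be the union of the faces running from $\bI_{A_{i-1}}$ to $\bI_{A_i}$. A face of $\square^n$ is determined by its first and last vertices. So cube chains in $\square^n$ correspond to flags, and the chain of $\cA$ is an isomorphism of a wedge cube onto $\square_\cA$. Moreover, $\square_\cB\subseteq\square_\cA$ if and only if $\cB\supseteq\cA$. Thus $\Ch(\square^n)$ is the poset of flags under reverse inclusion, and
\begin{equation}\label{e:Sub}
\begin{aligned}
  \Ch(\square_\cA)&=\{\cB\mid\cB\supseteq\cA\},\\
  \vN(\square_\cA)&=\{\beta\in\vN(\square^n)\mid\beta(|A|)=\bI_A\text{ for all }A\in\cA\}.
\end{aligned}
\end{equation}
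Here $\vN(\square^n)$ consists of the non-decreasing paths $\beta:[0,n]\to I^n$ with $\sum_j\beta^j(t)=t$. Hence each $\vN(\square_\cA)$ is a convex subset of the Banach space $C([0,n],\R^n)$.

The \emph{diagonal path} $\Delta_\cA\in\vN(\square_\cA)$ is the natural path that runs along straight segments through $\bI_{A_0},\dots,\bI_{A_l}$. It meets no other vertex. Let
\[
  D:|\Ch(\square^n)|\to\vN(\square^n)
\]
be the map that sends $\cA$ to $\Delta_\cA$ and is affine on simplices. By convexity, it sends $|\Ch(\square_\cA)|$ into $\vN(\square_\cA)$.

\subsection{The permutohedron}
For $\bx\in\R^n$ write $\bx(A)=\sum_{j\in A}x^j$. Consider the polytope
\[
  \Pi=\Big\{\bx\in\R^n\;\Big|\;\textstyle\sum_jx^j=\tfrac12n^2,\ \ \bx(A)\geq\tfrac12|A|^2\text{ for all }A\subseteq\{1,\dots,n\}\Big\}.
\]
For $\bx\in\Pi$, let $\cT(\bx)$ be the family of sets $A$ with $\bx(A)=\frac12|A|^2$. For a flag $\cA$, let $\Pi_\cA=\{\bx\in\Pi\mid\cT(\bx)\supseteq\cA\}$. Define a continuous affine map
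\[
  m:\vN(\square^n)\to\R^n,\qquad m(\beta)^j=\int_0^n(1-\beta^j(t))\,dt.
\]
One may think of $m(\beta)^j$ as the mean time at which the $j$--th coordinate advances.

\begin{prp}\label{p:Perm}
For every flag $\cA$, the map $m$ sends $\vN(\square_\cA)$ into $\Pi_\cA$. The composition $m\circ D$ is a homeomorphism $|\Ch(\square^n)|\to\Pi$ that takes $|\Ch(\square_\cA)|$ onto $\Pi_\cA$.
\end{prp}
\begin{proof}
For $\beta\in\vN(\square^n)$ and any $A$ we have
\[
  \sum_{j\in A}(1-\beta^j(t))\geq\max(0,|A|-t).
\]
Equality at $t=|A|$ means that $\beta(|A|)=\bI_A$, and in that case monotonicity of $\beta$ gives equality for all $t$. Both sides are continuous in $t$, so integration yields
\[
  m(\beta)\in\Pi,\qquad\cT(m(\beta))=\{A\mid\beta(|A|)=\bI_A\}.
\]
This proves the first statement and shows that $\cT(m(\Delta_\cA))=\cA$.

If $\bx\in\Pi$ and $A,B\in\cT(\bx)$, then
\begin{align*}
  |A|^2+|B|^2=2\bx(A\cup B)+2\bx(A\cap B)&\geq|A\cup B|^2+|A\cap B|^2\\
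  &=|A|^2+|B|^2+2\,|A\setminus B|\,|B\setminus A|,
\end{align*}
so one of $A$, $B$ contains the other. Thus the families $\cT(\bx)$ that occur are exactly the flags. Two points of a polytope lie in the relative interior of the same face if and only if they turn the same defining inequalities into equalities. Hence $\cA\mapsto\Pi_\cA$ is an isomorphism from $\Ch(\square^n)$ onto the poset of non-empty faces of $\Pi$, and $m(\Delta_\cA)$ lies in the relative interior of $\Pi_\cA$. Since $m\circ D$ is affine on simplices, it is the barycentric subdivision of $\Pi$ with these points as the centers of the faces.
\end{proof}

\begin{thm}\label{t:D}
The map $D$ restricts to a homotopy equivalence $|\Ch(W)|\to\vN(W)$ that is functorial, together with its inverse and homotopies, in $W\in\cW$.
\end{thm}
\begin{proof}
Let $E=(m\circ D)^{-1}\circ m:\vN(\square^n)\to|\Ch(\square^n)|$. Then $E\circ D=\id$, and
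\[
  H_s(\beta)=(1-s)\beta+sD(E(\beta))
\]
joins the identity to $D\circ E$. By Proposition \ref{p:Perm} and convexity, $D$, $E$ and $H_s$ restrict to the subspaces $|\Ch(\square_\cA)|$ and $\vN(\square_\cA)$ for every flag $\cA$. By their definitions, they commute with the action of permutations of $\{1,\dots,n\}$ on flags and on paths.

Identify $W=\square^{n_1}\vee\dots\vee\square^{n_l}$ with $\square_\cA$, where $A_i=\{1,\dots,n_1+\dots+n_i\}$. A morphism $W\to W'\subseteq\square^n$ of $\cW$ is a cube chain in $\square^n$, with some flag $\cB=\{B_i\}$. Its realization is the restriction of the permutation of coordinates that takes each $A_i\setminus A_{i-1}$ increasingly onto $B_i\setminus B_{i-1}$. So it acts on $\Ch(W)$ and on $\vN(W)$ through this permutation, and it commutes with $D$, $E$ and $H_s$.
\end{proof}

\section{The cube chain theorem}

It remains to glue the equivalences of Section 4 over all cube chains in $K$.

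\begin{prp}\label{p:Nerve}
The canonical map
\[
  \colim_{(\bc:W\to K)\in\Ch(K;n)}|\Ch(W)|\to|\Ch(K;n)|
\]
is a functorial homeomorphism.
\end{prp}
\begin{proof}
Realization preserves colimits, so it suffices to compare the sets of $k$--simplices. A $k$--simplex of the colimit of the nerves is represented by a string $W_0\to\dots\to W_k\to W\to K$, and it is sent to the string $W_0\to\dots\to W_k\to K$ obtained by composing the last two arrows. In the colimit, the arrow $W_k\to W$ identifies this representative with $W_0\to\dots\to W_k\xrightarrow{=}W_k\to K$. Hence inserting an identity arrow defines the inverse map.
\end{proof}

\begin{thm}\label{t:Main}
For every bi-pointed $\square$--set $K$ there is a homotopy equivalence
\[
  |\Ch(K)|\to\vP(K)_\bO^\bI,
\]
which is functorial in $K$ together with its inverse and homotopies. In particular, $K\mapsto|\Ch(K)|$ and $K\mapsto\vP(K)_\bO^\bI$ are isomorphic as functors $\bSet\to\hTop$.
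\end{thm}
\begin{proof}
Both spaces are topological sums of their parts of fixed length $n$. For $n=0$, both parts are a point if $\bO=\bI$ and are empty otherwise. For $n\geq1$, rescale the time interval to $[0,n]$ and consider
\begin{equation}\label{e:Main}
  |\Ch(K;n)|\;\cong\;\colim_{W\to K}|\Ch(W)|\xrightarrow{\;LD\;}L\vN(K)\xrightarrow{\;F_K\;}\vN(K)\;\subseteq\;\vP(K;n).
\end{equation}
The homeomorphism comes from Proposition \ref{p:Nerve}. The other three maps are functorial homotopy equivalences: the first by Theorem \ref{t:D} and (\ref{e:Induced}), the second by Theorem \ref{t:F}, and the third by Proposition \ref{p:Nat}.
\end{proof}

\begin{rem}
The map (\ref{e:Main}) has a simple description. Take the point with barycentric coordinates $(\lambda_0,\dots,\lambda_k)$ in a simplex $\bc_0\to\dots\to\bc_k$. Push the diagonal paths of the domains of $\bc_0,\dots,\bc_k$ into the domain of $\bc_k$, average them with the weights $\lambda_i$, and apply $|\bc_k|$.
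\end{rem}

Let $\vP^t(K;n)\subseteq\vP(K;n)$ and $\vN^t(K)\subseteq\vN(K)$ be the subspaces of tame paths. We recover the tamification theorem.

\begin{cor}\label{c:Tame}
All the inclusions among $\vN^t(K)$, $\vN(K)$, $\vP^t(K;n)$ and $\vP(K;n)$ are homotopy equivalences. Consequently, so are the maps $|\Ch(K;n)|\to L\vN(K)\to\vN^t(K)$.
\end{cor}
\begin{proof}
By Subsection \ref{ss:Tame}, the tame paths are those of the form $|\bc|\circ\beta$. A functorial operation $G$ on paths satisfies $G(|\bc|\circ\beta)=|\bc|\circ G(\beta)$, so it preserves tameness. Hence the deformation of Proposition \ref{p:Nat} retracts $\vP^t(K;n)$ onto $\vN^t(K)$, and $\Theta_s$ preserves $\vN^t(K)$. Since $\Theta_1=F_K\circ S_K$ takes values in $\vN^t(K)$, it is a homotopy inverse of the inclusion $\vN^t(K)\subseteq\vN(K)$. The remaining claims follow from (\ref{e:Main}) by the two-out-of-three property.
\end{proof}

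\end{document}
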